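\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Qmap}{\mathfrak{Qmap}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cev}{\check{\mathrm{ev}}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\IX}{I_\mu X}
\DeclareMathOperator{\Spec}{Spec}
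\DeclareMathOperator{\Hom}{Hom}

\title{Quasimap wall-crossing by degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the wall-crossing formula for $\epsilon$-stable
quasimaps, conjectured by Ciocan-Fontanine and Kim and proved by Zhou. It
holds in the Chow group, in every genus and for every GIT target, orbifolds
included. By adding to a quasimap one section of a line bundle on its domain,
we place the moduli space on one side of a wall in a proper family over the
affine line. The special fiber is a union of pieces, and each piece gives
exactly one term of the formula. The stack of curves is not blown up, and
localization is needed only for a single rational tail.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This section fixes the notation, states the theorems and explains the method.
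General references for quasimaps are \cite{CKM,CCK}.

\subsection{Overview}
The moduli space of $\epsilon$-stable quasimaps to a GIT quotient changes when
$\epsilon$ crosses a wall $1/d_0$. Above the wall, the domain may have rational
tails of degree $d_0$. Below it, base points of length $d_0$ take their place.
The wall-crossing formula expresses the resulting change of the virtual class
through the small $I$-function. Crossing all the walls, one relates quasimap
invariants to Gromov--Witten invariants.

\subsubsection{Relation to earlier work}
Ciocan-Fontanine and Kim conjectured the formula. They proved it for suitable
targets with a torus action \cite{CK14,CK17} (see \cite{CCK} for orbifolds) and
for projective complete intersections \cite{CK20}. Other proofs for particular
targets are in \cite{CJR,Wang}.

The general case is due to Zhou \cite{Zhou}. He blows up the stack of weighted
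curves repeatedly to obtain curves with \emph{entangled tails}, builds a master
space with a $\CC^*$-action over the result, and localizes. The same
construction is used in $K$-theory \cite{ZZ} and in related wall-crossings such
as \cite{Nes}. Stephens \cite{Ste} has developed an approach through
$\Theta$-stratifications, so far for projective space, with the explicit formula
left to later work. We know of no proof of the general case without entangled
tails.

Our proof draws on three earlier ideas.
\begin{enumerate}
\item Proving the formula by a one-parameter degeneration is the strategy of
\cite{CK20}, which adapts an idea of Bertram \cite{Ber}. The degeneration there
comes from MacPherson's graph construction, and the target is a complete
intersection.
\item Letting one parameter govern all the bubbles at once is the principle
behind the scaled curves in Woodward's work on the quantum Kirwan map
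\cite{Woo,GSW}. Our scalings are modeled on those, and we borrow the name.
\item The semistable quasimaps used below are those of \cite{Zhou}. Up to the
treatment of the orbifold marking, the space of Section~\ref{sec:tail} is Zhou's
master space for one tail, and the localization on it is that of
\cite[\S6.4, \S7.2]{Zhou}. He uses its polar part. We also use its polynomial
part.
\end{enumerate}

\subsubsection{Summary of the results}
We prove Zhou's theorem in full generality (Theorem~\ref{thm:main}). His
one-pointed genus-$0$ formula (Theorem~\ref{thm:zero}) comes out along the way.
What is new is the degeneration of Definition~\ref{def:master} and the proof it
yields. It needs no entangled tails, no inflated projective bundles, no analysis
of fixed loci with several tails, and no cancellation between different
contributions. No result of \cite{Zhou} is assumed. The foundational results
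that we quote are listed in Section~\ref{sec:found}.

\subsection{Targets and quasimaps}
We work over $\CC$, and Chow groups \cite{Kre} have rational coefficients. Let a
reductive group $G$ act on an affine variety $W$ with local complete
intersection singularities. Let $\theta$ be a character for which
$W^{\mathrm{ss}}=W^{\mathrm s}$ is smooth and nonempty. Put
\[
X=[W^{\mathrm{ss}}/G],\qquad X_0=\Spec H^0(W,\cO_W)^G .
\]
As in \cite{Zhou}, we replace $\theta$ by a multiple so that
$\bigoplus_m H^0(W,\cO_W(m\theta))^G$ is generated in degree one. A choice of
generators gives a morphism $[W/G]\to[\CC^{N+1}/\CC^*]$, under which $X$ is the
preimage of $\PP^N$.

Twisted curves have balanced nodes, and the gerbes at their markings are
trivialized. A \emph{quasimap} is a representable morphism $u\colon C\to[W/G]$
from a twisted curve that sends all but finitely many points into $X$, including
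all nodes and markings. Its class is the homomorphism
$\beta\colon\mathrm{Pic}([W/G])\to\mathbb Q$ given by the degree of the pullback.

A quasimap induces a quasimap $i(u)$ to $\PP^N$, that is, a line bundle $L$ on
the coarse curve with sections $f_0,\dots,f_N$. We put $\deg\beta=\deg L$. The
\emph{base points} are the common zeros of the $f_j$, and the \emph{length} of a
base point is the least order of vanishing of the $f_j$ there. The quasimap is
\emph{$\epsilon$-stable} if $\omega_{\log}\otimes L^{\epsilon}$ is ample and all
lengths are at most $1/\epsilon$. It is $0^+$-stable if this holds for all small
$\epsilon>0$. We write
\[
Q^\epsilon_{g,n}(X,\beta)\subset\Qmap_{g,n}(X,\beta)
\]
for the $\epsilon$-stable locus in the stack of all quasimaps of genus $g$ and
class $\beta$ with $n$ markings.

The evaluation maps $\ev_j$ take values in the cyclotomic inertia stack
$\IX=\coprod_r I_{\mu_r}X$, which is smooth. Let $\mathbf r$ be the function
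equal to $r$ on $I_{\mu_r}X$. For a curve with a single marking $\star$, let
$\cev$ be the evaluation map followed by inversion of the band. Tangent lines
$T_j$, cotangent lines $T_j^*$ and the classes $\psi_j=c_1(T_j^*)$ always refer
to the \emph{coarse} curve.

\subsection{Foundational results}\label{sec:found}
Besides the basic geometry of nodal and twisted curves, we use the following.

\begin{itemize}
\item[(F1)] \emph{Moduli of quasimaps} \cite[Theorem~2.7, \S2.4]{CCK}. The stack
$\Qmap_{g,n}(X,\beta)$ is algebraic and locally of finite type. For
$\epsilon\in\mathbb Q_{>0}\cup\{0^+\}$, the open substack
$Q^\epsilon_{g,n}(X,\beta)$ is Deligne--Mumford and proper over $X_0$. It has the
perfect obstruction theory
\begin{equation}\label{eq:pot}
(R\pi_*u^*\mathbb T_{[W/G]})^\vee
\end{equation}
relative to the stack of twisted curves. Only finitely many classes of a given
degree occur. Every quasimap becomes $0^+$-stable when markings are added, so
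\eqref{eq:pot} is a perfect obstruction theory at every quasimap.

\item[(F2)] \emph{Twisted curves} \cite{Ols}. The stack of twisted curves is
smooth, and its boundary has normal crossings. If $\tilde s$ is an equation of
the branch belonging to a node with stabilizer $\mu_r$, then $\tilde s^{\,r}$ is
a smoothing parameter of the coarse node.

\item[(F3)] \emph{Virtual pullback} \cite[\S3, Theorem~4.1]{Man}. Let
$\phi\colon M\to\fS$ be a morphism of finite type stacks with a relative perfect
obstruction theory, where $M$ is Deligne--Mumford. For $\fS'\to\fS$ of finite
type and of Deligne--Mumford type there are homomorphisms
$\phi^!\colon A_*(\fS')\to A_*(M\times_\fS\fS')$. They commute with finite
pushforward and with flat pullback. If $\fS'$ is smooth, then $\phi^![\fS']$ is
the virtual class of the pulled-back obstruction theory. We also use the product
and functoriality properties of virtual classes \cite[\S7]{BF}, as one does to
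cut a node in Gromov--Witten theory.

\item[(F4)] \emph{Virtual localization} \cite{GP,CKL,AKLPR}. For a
Deligne--Mumford stack $Y$ with a $\CC^*$-equivariant perfect obstruction theory,
$[Y]^\vir$ is the sum over the fixed components $F$ of the pushforwards of
$[F]^\vir/e_{\CC^*}(N_F^\vir)$, once the equivariant parameter is inverted. Our
obstruction theories come from derived mapping stacks, so by \cite{AKLPR} no
global embedding or resolution has to be checked.
\end{itemize}

\subsection{The $I$-function}\label{sec:I}
Let $\CC^*$ act on $\PP^1$ in the standard way, fixing $0$ and $\infty$. Put
\[
V=T^*_\infty\PP^1,\qquad z=c_1^{\CC^*}(V)=c_1^{\CC^*}(T_0\PP^1).
\]
For $\beta\neq0$, let $P_\beta$ be the stack of one-pointed quasimaps of class
$\beta$ together with an isomorphism of the coarse pointed curve with
$(\PP^1,\infty)$. It has a $\CC^*$-action, and \eqref{eq:pot} is an absolute
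obstruction theory on it. Let $F_\beta$ be the fixed locus. At a fixed point all
the $f_j$ are multiples of one monomial, so $0$ is a base point of length
$\deg\beta$. Define
\begin{equation}\label{eq:I}
I_\beta(z)=\mathbf r^2\,\cev_*\Big(
\frac{[F_\beta]^\vir}{e_{\CC^*}(N^\vir_{F_\beta/P_\beta})}\Big)
\in A^*(\IX)[z^{\pm1}],
\qquad
\mu_\beta(z)=[zI_\beta(z)]_+ ,
\end{equation}
where $[\,\cdot\,]_+$ discards the negative powers of $z$.

The series $1+\sum_{\beta\ne0}I_\beta q^\beta$ is the small $I$-function of
\cite[\S1.10]{Zhou}. Indeed, the graph space used there is equivariantly
isomorphic near $F_\beta$ to $P_\beta\times(\PP^1\setminus\{0\})$, where the
second factor records the position of the marking. That factor contributes $-z$
to the Euler class, which cancels the factor $-z$ in the definition given there.

\subsection{The wall-crossing formula in all genera}
Fix a wall $\epsilon_0=1/d_0$, with $d_0$ a positive integer. Fix $g$, $n$ and a
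class $\beta$ of degree $d$ such that
\begin{equation}\label{eq:range}
2g-2+n+\epsilon_0d>0 .
\end{equation}
Take $\epsilon_-<\epsilon_0<\epsilon_+$ sufficiently close to $\epsilon_0$, and
write $Q^\pm$ for $Q^{\epsilon_\pm}$. There are morphisms \cite[\S3.2]{CK14}
\[
c\colon Q^+_{g,n}(\PP^N,d)\to Q^-_{g,n}(\PP^N,d),\qquad
b_k\colon Q^-_{g,n+k}(\PP^N,d-kd_0)\to Q^-_{g,n}(\PP^N,d).
\]
The first replaces each rational tail of degree $d_0$ by a base point of length
$d_0$ (see Section~\ref{sec:compare}). The second twists $L$ by $d_0$ times the
sum of the last $k$ markings, and forgets those markings.

Let $Z$ be the $n$-fold fiber product of $\IX$ over $X_0$, and put
\[
B=Q^-_{g,n}(\PP^N,d)\times Z .
\]
Pairing $i$ and $b_k\circ c\circ i$ with evaluation at the first $n$ markings
gives proper morphisms
\[
\tau_-\colon Q^-_{g,n}(X,\beta)\to B,\qquad
\tau_k\colon Q^+_{g,n+k}(X,\beta')\to B\quad(\deg\beta'=d-kd_0).
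\]

\begin{theorem}[Zhou; proved in Section~\ref{sec:formula}]\label{thm:main}
In $A_*(B)$ we have
\[
\tau_{-*}[Q^-_{g,n}(X,\beta)]^\vir
=\sum_{k\geq0}\sum_{\vec\beta}\frac1{k!}\,\tau_{k*}\Big(
\prod_{a=1}^k\ev_{n+a}^*\mu_{\beta_a}(z)\big|_{z=-\psi_{n+a}}
\cap[Q^+_{g,n+k}(X,\beta')]^\vir\Big).
\]
The inner sum is over the tuples $\vec\beta=(\beta',\beta_1,\dots,\beta_k)$ of
effective classes with sum $\beta$ and with $\deg\beta_a=d_0$ for all $a$.
\end{theorem}

\begin{remark}
Suppose that $X_0$ is a point, and push forward to $Q^-_{g,n}(\PP^N,d)$. The term
$k=0$ becomes $c_*i_*[Q^+_{g,n}(X,\beta)]^\vir$, and we get
\cite[Theorem~1.11.1]{Zhou}. Evaluation classes and $\psi$-classes at the first
$n$ markings are pulled back from $B$. So the formula with descendant insertions
follows from the projection formula, for any $X_0$.
\end{remark}

\subsection{The one-pointed genus-$0$ formula}
The case $(g,n,d)=(0,1,d_0)$ lies outside the range \eqref{eq:range}, and has a
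formula of its own.

\begin{theorem}[Zhou; see Proposition~\ref{prop:tail}]\label{thm:zero}
If $\deg\beta=d_0$, then
\[
\mathbf r^2\,\cev_*\Big(\frac{[Q^+_{0,1}(X,\beta)]^\vir}{z-\psi_\star}\Big)
=zI_\beta(z)-\mu_\beta(z).
\]
\end{theorem}

The statements in \cite{Zhou} on descendant potentials and big $J$-functions are
formal consequences of these two theorems, and we do not repeat them.

\subsection{Idea of the proof}
Allow both tails of degree $d_0$ and base points of length $d_0$. A tail that
carries such a base point can have a one-dimensional group of automorphisms, so
$m$ tails can produce a torus of rank $m$. Zhou's calibration lowers this rank by
one, and the entanglement takes care of the rest.

We give each tail a parameter of its own. If $s_j$ smooths the node of the $j$-th
tail, we add a parameter $v_j$ of the opposite weight and impose
\[
s_1v_1=\dots=s_mv_m=t .
\]
These equations are symmetric in the tails, and $v_j$ is determined by $t$
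wherever the $j$-th tail has been smoothed. So they make sense globally
(Section~\ref{sec:curves}). A base point of length $d_0$ is permitted on the
$j$-th tail if $v_j\ne0$, and away from the tails if $t\ne0$
(Section~\ref{sec:master}). Once $t$ is given, the tails do not interact, so
properness is checked one base point at a time (Section~\ref{sec:proper}).

For $t\neq0$ there are no tails, and the fiber is $Q^-_{g,n}(X,\beta)$. For $t=0$,
each tail satisfies $s_j=0$ or $v_j=0$. Choosing the first alternative for $k$
tails gives a piece of the fiber that lies over $Q^+_{g,n+k}(X,\beta')$. Each of
these $k$ tails moves in a space whose equivariant virtual class pushes forward
to $\mathbf r^{-2}\mu_{\beta_a}(z)$ (Section~\ref{sec:tail}). The theorem is then
the rational equivalence of two fibers (Section~\ref{sec:formula}).

\section{Curves with scaled tails}\label{sec:curves}

\subsection{Semistable weighted curves}
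A \emph{weighted curve} is a marked nodal curve with a degree $d_D\in\mathbb
Z_{\geq0}$ assigned to each irreducible component $D$. Weighted curves form a
stack that is \'etale over the stack of nodal curves \cite{Cos}. Call a weighted
curve \emph{semistable} if $\deg\omega_{\log}|_D+\epsilon_+d_D>0$ for all $D$.
Let $\fM=\fM_{g,n,d}$ be the stack of semistable curves of total degree $d$, and
let $\fM^\tw=\fM^\tw_{g,n,d}$ be its twisted version. We allow only stabilizers
no larger than those of $X$. Both stacks are smooth and of finite type.

On a semistable curve, the numbers $\deg\omega_{\log}|_D+\epsilon_0d_D$ are
nonnegative. We call $D$ a \emph{tail} if its number is zero. The sum of the
numbers is positive by \eqref{eq:range}. It follows that the tails are exactly
the smooth rational components of degree $d_0$ with one node and no marking, and
that two tails never meet. It also follows that a tail specializes to a tail.

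The tails therefore sweep out a closed divisor $\cE$ in the universal curve over
$\fM$. It is Cartier, because the universal curve is a smooth stack. For any
family $C\to S$ in $\fM$, we write $\cO(\cE)$ for the pullback of the associated
line bundle, and $e$ for the pullback of its canonical section. The bundle
$\cO(\cE)$ has degree $-1$ on each tail, and $e$ vanishes exactly on the tails.

Let
\[
\kappa\colon C\to\bar C
\]
be the contraction of all tails to smooth points. Locally on $S$, it is obtained
by adding markings to the other components and stabilizing \cite{Knu}. It
commutes with base change, and $R\kappa_*\cO_C=\cO_{\bar C}$.

\subsection{Charts around a tail}
Let $\sigma$ be a section of the smooth locus of $C\to S$. Let $U\subset\bar C$
be an open neighborhood of $\kappa\sigma$, smooth over $S$, on which
$\kappa\sigma$ is cut out by a function $x$. For $s\in\cO(S)$ put
\[
U_s=\{xy_0=sy_1\}\subset U\times\PP^1 .
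\]
This is a flat family of nodal curves. The map $U_s\to U$ inserts a line at $x=0$
in the fibers where $s$ vanishes, and is an isomorphism elsewhere. The node of
the inserted line is at $y_0=0$. A \emph{chart centered at $\sigma$} is a choice
of $s$ together with a $U$-isomorphism $\kappa^{-1}(U)\cong U_s$ that takes
$\sigma$ to $\{y_1=0\}$.

\begin{lemma}\label{lem:chart}\leavevmode
\begin{enumerate}
\item Charts centered at $\sigma$ exist \'etale locally on $S$, after shrinking
$U$.
\item In any chart there is a unique isomorphism $\cO(-\cE)\cong\cO(1)$ under
which $ey_0=s$ and $ey_1=x$.
\item Let $S=\Spec K$ for a field $K$, and suppose that no tail lies over
$U\setminus\{x=0\}$. Then the charts centered at $\sigma$ form one orbit under
the substitutions $(y_0,s)\mapsto(y_0/\gamma,s/\gamma)$, $\gamma\in K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a fiber in which $\sigma$ meets no tail, take $s=1$. Otherwise, suppose
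first that $S$ is smooth over the stack of semistable curves with a chosen smooth
point. Let $s$ be an equation of the divisor in $S$ over which the tail persists.
On $\kappa^{-1}(U)$ we have
\[
\operatorname{div}(s)=\cE+C',\qquad \operatorname{div}(x)=\cE+\sigma ,
\]
where $C'$ is the rest of the curve over $\{s=0\}$. In the second formula $\cE$
has multiplicity one because $\operatorname{div}(x)$ has degree zero on the tail.
Thus $y_0=s/e$ and $y_1=x/e$ are sections of $\cO(-\cE)$ without a common zero.
They define a morphism $\kappa^{-1}(U)\to U_s$ of flat families. It is an
isomorphism on each fiber, hence an isomorphism.

Every pair $(C,\sigma)$ is \'etale locally pulled back from such a family. If $x$
is multiplied by a unit, we multiply $y_1$ by the same unit. This proves (1).

(2) The proof of (1) shows that locally $x=ey_1'$, where $y_1'$ is a section of
$\cO(-\cE)$ that cuts out $\sigma$. In an arbitrary chart $y_1$ also cuts out
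$\sigma$, so $y_1'\mapsto y_1$ defines an isomorphism with $ey_1=x$. Functions on
$\kappa^{-1}(U)$ come from $U$, where $x$ is not a zero divisor. Hence this
isomorphism is unique, and $x\cdot ey_0=s\cdot ey_1=sx$ gives $ey_0=s$.

(3) If there is no tail over $x=0$, a chart is given by $y_1/y_0=x/s$ for some
$s\in K^*$. If there is one, then $s=0$, and a chart is a coordinate $y_1/y_0$ on
the tail with its zero at $\sigma$ and its pole at the node.
\end{proof}

\subsection{Scalings}
\begin{definition}
A \emph{scaling} of a family $C\to S$ in $\fM$ is a section
\[
\lambda\in H^0(C,\cO(-\cE)).
\]
Its \emph{parameter} is $t=e\lambda\in H^0(C,\cO_C)=\cO(S)$. A scaling of a
twisted curve is a scaling of its coarse curve. We write $\fS$ for the stack of
curves in $\fM^\tw$ with a scaling, and $\fS_a$ for the fiber of
$t\colon\fS\to\Aff^1$ over $a$.
\end{definition}

Let a fiber of $C\to S$ have $m$ tails. By Lemma~\ref{lem:chart}, over an affine
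\'etale neighborhood there are charts $U_{s_1},\dots,U_{s_m}$, one around each
tail. We may assume that they lie over affine open sets, that their centers have
disjoint images in $\bar C$, and that together they contain all tails of all
fibers.

\begin{lemma}\label{lem:scaling}
In this situation, and after any base change, scalings correspond bijectively to
tuples $(t,v_1,\dots,v_m)$ of functions on the base such that
\[
s_jv_j=t\qquad(j=1,\dots,m).
\]
The scaling equals $v_jy_0$ in the $j$-th chart, and $t/e$ away from the tails.
\end{lemma}

\begin{proof}
We may take the base $S$ to be affine. In a chart,
\[
H^0(U_s,\cO(1))=\big(\cO(U)y_0\oplus\cO(U)y_1\big)/(xy_0-sy_1),
\qquad \cO(U)=\cO(S)\oplus x\cO(U).
\]
So we can write $\lambda=vy_0+hy_1$ uniquely with $v\in\cO(S)$ and $h\in\cO(U)$.
The equation $e\lambda=t$ reads $sv+hx=t$, which means that $h=0$ and $sv=t$.
Conversely, if $s_jv_j=t$ for all $j$, then $v_jy_0$ and $t/e$ agree wherever $e$
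is invertible, and they glue to a scaling.
\end{proof}

Apply the lemma to a scheme $S$ that is smooth over $\fM^\tw$. By (F2) we may
take $s_j=\tilde s_j^{\,r_j}$, where $r_j$ is the order of the $j$-th node and
$(\tilde s_1,\dots,\tilde s_m)\colon S\to\Aff^m$ is smooth. Then
\begin{equation}\label{eq:local}
\fS\times_{\fM^\tw}S=\{\tilde s_j^{\,r_j}v_j=t\text{ for all }j\}
\subset S\times\Aff^m\times\Aff^1 .
\end{equation}
In particular $\fS$ is algebraic and of finite type. The scheme \eqref{eq:local}
is smooth over the fiber product of the flat maps $\Aff^2\to\Aff^1$,
$(\tilde s_j,v_j)\mapsto\tilde s_j^{\,r_j}v_j$. Hence $t\colon\fS\to\Aff^1$ is
flat. The fiber $\fS_1$ is the open substack of $\fM^\tw$ where there are no
tails, and $\{t\neq0\}=\fS_1\times(\Aff^1\setminus\{0\})$. So $\fS$ is reduced
and of pure dimension.

\subsection{The special fiber}
For $k\geq0$, let $\fG_k$ be the smooth stack that parametrizes
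\begin{itemize}
\item a curve $C'$ in $\fM^\tw_{g,n+k,d-kd_0}$;
\item smooth one-pointed twisted curves $E_1,\dots,E_k$ of genus $0$, where the
marking of $E_a$ has the same order $r_a$ as the $(n+a)$-th marking of $C'$;
\item elements $v_a\in\Hom(T_{n+a}C',\,T^*_\star E_a)$ for $a=1,\dots,k$.
\end{itemize}
Give each $E_a$ degree $d_0$, and glue it to the $(n+a)$-th marking of $C'$. In a
chart around $E_a$ we have $s=0$. By Lemma~\ref{lem:scaling}, a scaling of the
glued curve that vanishes on $C'$ is an arbitrary multiple $vy_0$ on each $E_a$.
The fiber of $\cO(-\cE)$ at the node is canonically $T^*_{n+a}C'$, with $y_1$
corresponding to $dx$. So the derivative of $\lambda|_{E_a}$ at the node is
\[
v\,dx\otimes d(y_0/y_1)\in T^*_{n+a}C'\otimes T^*_\star E_a .
\]
There is thus a unique scaling that vanishes on $C'$ and has derivatives
$v_1,\dots,v_k$. This defines
\[
\gl_k\colon\fG_k\to\fS_0 .
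\]
Note that $C'$ may have tails of its own. The scaling is zero on them.

\begin{lemma}\label{lem:fiber}
Let $\nu\colon\fN\to\fS_0$ be the normalization of the reduced stack. There is a
decomposition $\fN=\coprod_k\fN_k$ such that $\gl_k$ factors through a proper
\'etale morphism $\fG_k\to\fN_k$ of Deligne--Mumford type and of degree
$k!/(r_1\cdots r_k)$. Moreover,
\[
[\fS_0]=\sum_{k\geq0}\nu_*\big(r_1\cdots r_k\,[\fN_k]\big).
\]
\end{lemma}

Here and below, $r_1\cdots r_k$ is regarded as a locally constant function.

\begin{proof}
In the local model \eqref{eq:local}, the fiber $t=0$ is the union of the smooth
subschemes
\[
Z_J=\{\tilde s_j=0\text{ for }j\in J,\ \ v_j=0\text{ for }j\notin J\}
\subset S\times\Aff^m,\qquad J\subset\{1,\dots,m\}.
\]
At a generic point of $Z_J$, its ideal is generated by the $\tilde s_j^{\,r_j}$
with $j\in J$ and the $v_j$ with $j\notin J$. So $Z_J$ has multiplicity
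$\prod_{j\in J}r_j$. Locally $\fN$ is the disjoint union of the $Z_J$. Let
$\fN_k$ be the part with $|J|=k$, that is, the union of the components whose
generic curve has $k$ tails. This gives the formula for $[\fS_0]$.

By the equations of $Z_J$, the stack $\fN_k$ parametrizes twisted curves with an
unordered set of $k$ tails and a scaling that vanishes on the rest of the curve.
To lift such an object to $\fG_k$ is to order these tails and to trivialize the
gerbes at their nodes (compare \cite[\S5.1]{AGV}). So $\fG_k$ is a
$\prod_a\mu_{r_a}$-gerbe over an $S_k$-torsor over $\fN_k$.
\end{proof}

\section{The master space and its obstruction theory}\label{sec:master}

\subsection{The definition of the master space}
We weight the domain of a quasimap by the degrees of $L$.

\begin{definition}\label{def:master}
The \emph{master space} $M=M_{g,n}(X,\beta)$ is the stack of quasimaps in
$\Qmap_{g,n}(X,\beta)$ with semistable domain, together with a scaling $\lambda$,
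such that in every geometric fiber
\begin{enumerate}
\item every base point has length at most $d_0$;
\item $\lambda$ does not vanish at any base point of length $d_0$.
\end{enumerate}
\end{definition}

Length is upper semicontinuous, so the points of the universal curve that violate
(1) or (2) form a closed set. Hence $M$ is open in the stack of all quasimaps
from curves in $\fS$. Where $t\neq0$, there are no tails and $\lambda$ has no
zeros. Therefore
\begin{equation}\label{eq:generic}
M|_{t\neq0}=Q^-_{g,n}(X,\beta)\times(\Aff^1\setminus\{0\}).
\end{equation}

\subsection{Comparison with projective space}\label{sec:compare}
\begin{lemma}\label{lem:reduce}
For all $g$, $n$ and $\beta$, the morphism
\[
\Qmap_{g,n}(X,\beta)\to\Qmap_{g,n}(\PP^N,\deg\beta)\times X_0
\]
is proper and of Deligne--Mumford type.
\end{lemma}

\begin{proof}
Forgetting $l$ markings, without stabilizing, gives smooth morphisms
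\[
Q^{0^+}_{g,n+l}(\PP^N,\deg\beta)\to\Qmap_{g,n}(\PP^N,\deg\beta),
\]
and these cover the target as $l$ varies. After this base change, the source of
our morphism becomes the open and closed substack of $Q^{0^+}_{g,n+l}(X,\beta)$
where the last $l$ markings are untwisted. By (F1), it is Deligne--Mumford and
proper over $X_0$, and $Q^{0^+}_{g,n+l}(\PP^N,\deg\beta)$ is separated. The lemma
follows.
\end{proof}

The scaling and the conditions of Definition~\ref{def:master} depend only on the
induced quasimap to $\PP^N$. So
\begin{equation}\label{eq:toPN}
M_{g,n}(X,\beta)\to M_{g,n}(\PP^N,d)\times X_0
\end{equation}
is a base change of the morphism in Lemma~\ref{lem:reduce}.

Next we recall the usual contraction of tails \cite{Toda,CK14,Ste}. Let $(C,L,f)$
be a family of quasimaps to $\PP^N$ with semistable domain and with base points
of length at most $d_0$. The bundle $L(d_0\cE)$ has degree zero on every tail. So
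there are a line bundle $\bar L$ on $\bar C$ and sections $\bar f_j$ with
\begin{equation}\label{eq:contract}
\kappa^*\bar L=L(d_0\cE),\qquad\kappa^*\bar f_j=e^{d_0}f_j .
\end{equation}
In each fiber, every tail is replaced by a base point of length exactly $d_0$.
The degree of $\omega_{\log}\otimes L^{\epsilon_0}$ on the other components is
unchanged, hence positive. Thus $(\bar C,\bar L,\bar f)$ is $\epsilon_-$-stable.
On $Q^+_{g,n}(\PP^N,d)$ this construction is the morphism $c$. On $M$, together
with the evaluation maps, it defines
\[
\tau\colon M\to B .
\]
On \eqref{eq:generic}, the morphism $\tau$ is the projection followed by $\tau_-$.

\subsection{The obstruction theory}
\begin{lemma}\label{lem:DM}
The stack $M$ is Deligne--Mumford and of finite type.
\end{lemma}

\begin{proof}
By \eqref{eq:toPN} we may assume that $X=\PP^N$. Semistable curves have a bounded
number of components, so a single value of $l$ in the proof of
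Lemma~\ref{lem:reduce} covers all the quasimaps that occur. With
\eqref{eq:local}, this shows that $M$ is of finite type.

It remains to see that automorphism groups are finite. The contraction
$(\bar C,\bar L,\bar f)$ has finitely many automorphisms, so we need only
consider those that are trivial away from the tails. A tail without a base point
of length $d_0$ is an $\epsilon_+$-stable one-pointed quasimap, and has finitely
many automorphisms. On a tail with such a base point, take a chart centered at
that point. An automorphism then rescales $y_0$. It preserves $\lambda=vy_0$, and
$v\ne0$, so it is trivial.
\end{proof}

The forgetful morphism
\[
\phi\colon M\to\fS
\]
is open in a base change of the morphism from quasimaps to twisted curves. So
\eqref{eq:pot} is a perfect obstruction theory for $\phi$, and (F3) provides
$\phi^!$. By \eqref{eq:generic},
\begin{equation}\label{eq:one}
\phi^![\fS_1]=[Q^-_{g,n}(X,\beta)]^\vir .
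\end{equation}

\section{The properness of the master space}\label{sec:proper}

\subsection{Reduction to one base point}
\begin{proposition}\label{prop:proper}
The morphism $M\to\Aff^1\times X_0$ is proper.
\end{proposition}

By \eqref{eq:toPN} we may assume that $X=\PP^N$. We use the valuative criterion.
Let $(R,\mathfrak m)$ be a complete discrete valuation $\CC$-algebra with residue
field $\CC$ and fraction field $K$. We pass to finite extensions of $K$ freely.
Given
\[
\xi=(C_K,L,f,\lambda)\in M(K)\quad\text{with }t\in R,
\]
we must show that $\xi$ has a unique extension over $R$.

Since $Q^-_{g,n}(\PP^N,d)$ is proper, the contraction of $\xi$ extends uniquely
to a family $(\bar C,\bar L,\bar f)$ over $R$. This is the contraction of every
extension of $\xi$. Away from its base points of length $d_0$ there is nothing to
choose: we must have $C=\bar C$, $f=\bar f$ and $\lambda=t/e$. Every base point
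of length $d_0$ specializes to one in the closed fiber. So it suffices to prove
existence and uniqueness over a small neighborhood $U\subset\bar C$ of each base
point $p$ of length $d_0$ in the closed fiber.

\subsection{The extension at one base point}
\begin{proof}[Proof of Proposition~\ref{prop:proper}]
Fix $p$, and trivialize $\bar L$ on $U$. After a general linear change of
coordinates on $\PP^N$, every $\bar f_j$ vanishes to order exactly $d_0$ at $p$
on the closed fiber. By Weierstrass preparation, after extending $K$ and
shrinking $U$,
\[
\bar f_j=h_j\prod_{l=1}^{d_0}(x-a_{jl}),\qquad
h_j\in\cO(U)^*,\quad a_{jl}\in\mathfrak m .
\]
Here $x$ is an \'etale coordinate on $U$ over $R$, and each $x-a_{jl}$ cuts out a
section through $p$. We translate $x$ so that $a_{01}=0$.

\smallskip\noindent\emph{The generic fiber.}
If $C_K$ has a tail over $U$, then all $a_{jl}$ are zero and the tail lies over
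$x=0$. By \eqref{eq:contract}, no $f_j$ vanishes at its node. Whether or not
there is a tail, choose a zero $\sigma_K$ of $f_0$ over $x=0$, and a chart of
$C_K$ centered at $\sigma_K$. By \eqref{eq:contract} and
Lemma~\ref{lem:chart}(2), we have $L=\cO(d_0)$ in this chart. We can write
\begin{equation}\label{eq:form}
f_j=h_j\prod_{l=1}^{d_0}(y_1-b_{jl}y_0),\qquad\lambda=vy_0,
\end{equation}
where $b_{jl},v\in K$ satisfy
\begin{equation}\label{eq:rel}
b_{01}=0,\qquad sb_{jl}=a_{jl},\qquad sv=t .
\end{equation}
For $\lambda$, this is Lemma~\ref{lem:scaling}. For $f_j$, take $b_{jl}=a_{jl}/s$
if $s\ne0$. If $s=0$, let the $b_{jl}$ be the zeros of $f_j$ on the tail. The two
sides of the formula then agree off the tail by \eqref{eq:contract}. On the tail,
they have the same zeros and the same nonzero value at the node.

Consider the vector
\[
\mathbf w=\big(v,(b_{jl})\big)\in K^{1+(N+1)d_0}.
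\]
Since $b_{01}=0$, the quasimap \eqref{eq:form} has a base point of length $d_0$
exactly when all $b_{jl}$ vanish. That point is then $\{y_1=0\}$, and $\lambda$
is nonzero there exactly when $v\neq0$. Hence
\begin{equation}\label{eq:stab}
\text{condition (2) of Definition~\ref{def:master} holds over $U$}
\iff\mathbf w\neq0 .
\end{equation}
By Lemma~\ref{lem:chart}(3), changing the chart replaces $(s,\mathbf w)$ by
$(s/\gamma,\gamma\mathbf w)$ with $\gamma\in K^*$. Up to $R^*$, there is
therefore exactly one chart in which $\mathbf w$ is \emph{primitive}, meaning
that its entries lie in $R$ and one of them is a unit.

\smallskip\noindent\emph{Existence.}
Take that chart. The entries of $s\mathbf w$ lie in $R$ by \eqref{eq:rel}, so
$s\in R$. Replace $U$ by $U_s$, and define $f$ and $\lambda$ on $U_s$ by
\eqref{eq:form}. In the closed fiber, this either leaves the quasimap unchanged
or replaces the base point $p$ by a tail of degree $d_0$. The new node, where
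$y_0=0$, is not a base point. So the closed fiber is semistable, and its base
points have length at most $d_0$. The argument for \eqref{eq:stab} applies to the
closed fiber too, and $\mathbf w\not\equiv0\bmod\mathfrak m$. Thus condition (2)
holds there.

\smallskip\noindent\emph{Uniqueness.}
Take any extension of $\xi$. If its closed fiber has a tail over $p$, then no
$f_j$ vanishes at the node, again by \eqref{eq:contract}. So the closure $\sigma$
of $\sigma_K$ lies in the smooth locus, and Lemma~\ref{lem:chart}(1) gives a
chart over $R$ centered at $\sigma$. In this chart $v\in R$ by
Lemma~\ref{lem:scaling}. Also $b_{jl}\in R$, since otherwise a zero of $f_j$
would specialize to the node over $p$. The formulas \eqref{eq:form} then hold
over $R$, by flatness. By \eqref{eq:stab} for the closed fiber, $\mathbf w$ is
primitive. So the extension is isomorphic to the one just constructed, by an
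isomorphism that is the identity over $K$.
\end{proof}

\section{Localization for a single tail}\label{sec:tail}
In this section $\beta$ denotes a class of degree $d_0$. Recall the
representation $V=T^*_\infty\PP^1$, with $c_1^{\CC^*}(V)=z$.

\subsection{The space of scaled tails}
\begin{definition}
Let $\cT_\beta$ be the stack of triples $(E,u,v)$, where $E$ is a smooth
one-pointed twisted curve of genus $0$, $u$ is a quasimap of class $\beta$ on
$E$, and $v\in\Hom(V,T^*_\star E)$. We require that $v\neq0$ if $u$ has a base
point of length $d_0$.
\end{definition}

\begin{lemma}\label{lem:tailproper}
The stack $\cT_\beta$ is Deligne--Mumford and proper over $X_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that $X=\PP^N$. Glue $E$ to the point
$\infty$ of the marked curve $(\PP^1,0,1)$, and extend the quasimap by a constant
map. By the construction of $\gl_1$, this identifies $\cT_\beta$ with the closed
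substack of $M_{0,2}(\PP^N,d_0)$ where the curve has a tail. That substack lies
over $t=0$, so it is proper by Proposition~\ref{prop:proper}.
\end{proof}

The group $\CC^*$ acts on $\cT_\beta$ through $V$. The complex \eqref{eq:pot} is
an equivariant perfect obstruction theory relative to the smooth stack of pairs
$(E,v)$. It defines an equivariant class $[\cT_\beta]^\vir$. The map
$\cev\colon\cT_\beta\to\IX$ is proper and invariant, so
$\cev_*[\cT_\beta]^\vir$ lies in $A^*(\IX)[z]$.

\subsection{The class of a scaled tail}
\begin{proposition}\label{prop:tail}
We have
\[
\mathbf r^2\,\cev_*[\cT_\beta]^\vir=\mu_\beta(z),
\]
and Theorem~\ref{thm:zero} holds.
\end{proposition}

\begin{proof}
The locus $\{v=0\}$ is fixed. It is $Q^+_{0,1}(X,\beta)$, and the fixed part of
the obstruction theory is the usual one. The moving part is the line bundle
$\Hom(V,T^*_\star)$, with Euler class $\psi_\star-z$. As this bundle has nonzero
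weight, $\{v=0\}$ is open and closed in the fixed locus.

An isomorphism of the coarse curve of $E$ with $(\PP^1,\infty)$ induces an
isomorphism $v\colon V\to T^*_\star E$. This defines an equivariant morphism
\[
P_\beta\to\{v\neq0\}\subset\cT_\beta .
\]
It is a torsor under the group of translations of $\PP^1\setminus\{\infty\}$,
whose Lie algebra is the representation $T_0\PP^1$. Over the fixed locus in
$\{v\ne0\}$, a finite cover of $\CC^*$ acts on the fibers of this bundle of
affine lines with nonzero weight. Its fixed locus there is a section. Hence
$F_\beta$ maps isomorphically onto the fixed locus in $\{v\neq0\}$.

The torsor is pulled back from the corresponding torsor of stacks of curves, and
both relative obstruction theories are \eqref{eq:pot}. So on $F_\beta$ the
virtual tangent complexes form an exact triangle
\[
T_0\PP^1\otimes\cO\to T^\vir_{P_\beta}\to T^\vir_{\cT_\beta}\xrightarrow{+1}.
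\]
The first term is moving, with Euler class $z$. Thus the two virtual classes on
$F_\beta$ agree, and
$e_{\CC^*}(N^\vir_{F_\beta/P_\beta})=z\,e_{\CC^*}(N^\vir_{F_\beta/\cT_\beta})$.
Now (F4) and \eqref{eq:I} give
\[
\mathbf r^2\,\cev_*[\cT_\beta]^\vir
=zI_\beta(z)-\mathbf r^2\,\cev_*
\Big(\frac{[Q^+_{0,1}(X,\beta)]^\vir}{z-\psi_\star}\Big).
\]
The left side is a polynomial in $z$, and the last term has only negative powers
of $z$. The nonnegative powers give the first assertion, and the negative powers
give Theorem~\ref{thm:zero}.
\end{proof}

\section{The wall-crossing formula}\label{sec:formula}
We return to the setting of Theorem~\ref{thm:main}.

\subsection{The pieces of the special fiber}
An object of $M\times_\fS\fG_k$ is a quasimap from $C'\cup E_1\cup\dots\cup E_k$,
together with $v_1,\dots,v_k$. The scaling vanishes on $C'$. On $E_a$, it is
either zero or vanishes only at the node. So Definition~\ref{def:master} says
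precisely that
\begin{itemize}
\item the quasimap on $C'$ is $\epsilon_+$-stable;
\item $v_a\neq0$ whenever $E_a$ carries a base point of length $d_0$.
\end{itemize}
Recording the classes on $C',E_1,\dots,E_k$ gives a decomposition and projections
\[
M\times_\fS\fG_k=\coprod_{\vec\beta}D_{\vec\beta},\qquad
\rho\colon D_{\vec\beta}\to Q:=Q^+_{g,n+k}(X,\beta'),
\]
with $\vec\beta$ as in Theorem~\ref{thm:main}. Let $[D_{\vec\beta}]^\vir$ be the
part of $\phi^![\fG_k]$ on $D_{\vec\beta}$.

The restriction of $\cO(\cE)$ and $e$ to $C'$ is given by the tails of $C'$ plus
its last $k$ markings. By \eqref{eq:contract}, the composite
$D_{\vec\beta}\to M\xrightarrow{\tau}B$ is therefore $\tau_k\circ\rho$.

\begin{lemma}\label{lem:piece}
We have
\[
\rho_*\big((r_1\cdots r_k)^2[D_{\vec\beta}]^\vir\big)
=\prod_{a=1}^k\ev_{n+a}^*\mu_{\beta_a}(z)\big|_{z=-\psi_{n+a}}\cap[Q]^\vir .
\]
\end{lemma}

\begin{proof}
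Let $Y$ parametrize the same data as $D_{\vec\beta}$, but with the curves not
glued and with no matching condition at the markings. It has the obstruction
theory \eqref{eq:pot} relative to the smooth stack of the data $(C',E_a,v_a)$, in
which $\fG_k$ is open and closed. Let
\[
\eta\colon Y\to Q\times(\IX)^k
\]
be given by the projection and by the maps $\cev$ of the $E_a$.

We first cut the nodes. A quasimap on the glued curve consists of quasimaps on
the pieces and isomorphisms between their restrictions to the glued markings.
So $D_{\vec\beta}$ is the pullback of $Y$ along the diagonal $\Delta$ of
$(\IX)^k$, and $\rho$ is the corresponding pullback of $\eta$. Put
$\mathcal F=u^*\mathbb T_{[W/G]}$. The nodes map into $X$, so the normalization
sequence and \cite[Lemma~3.6.1]{AGV} give an exact triangle
\[
R\pi_*\mathcal F\to
R\pi_*(\mathcal F|_{C'})\oplus\bigoplus_aR\pi_*(\mathcal F|_{E_a})\to
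\bigoplus_a\ev_{n+a}^*T_{\IX}\xrightarrow{+1}.
\]
This is the usual compatibility of obstruction theories over $\Delta$. As for
stable maps (\cite{Beh}, \cite[Proposition~5.3.1]{AGV}), it gives
\begin{equation}\label{eq:cut}
[D_{\vec\beta}]^\vir=\Delta^![Y]^\vir .
\end{equation}

Next we compute $\eta_*[Y]^\vir$. Let $\Gamma=(\CC^*)^k$. Let $V_a$ be a copy of
$V$ on which the $a$-th factor acts, and put $z_a=c_1^\Gamma(V_a)$. Let
$\widetilde Q\to Q$ be the $\Gamma$-torsor of isomorphisms $V_a\cong T_{n+a}$,
$a=1,\dots,k$. Under $A^\Gamma_*(\widetilde Q)\cong A_*(Q)$, the class $z_a$
acts as $c_1(T_{n+a})=-\psi_{n+a}$. By the definition of $\cT_{\beta_a}$,
\[
Y=\big[(\widetilde Q\times\cT_{\beta_1}\times\dots\times\cT_{\beta_k})/\Gamma\big].
\]
In particular $\eta$ is proper, by Lemma~\ref{lem:tailproper}. The obstruction
theory of $Y$ is the direct sum of those of the factors. So $[Y]^\vir$ is the
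$\Gamma$-equivariant exterior product of their virtual classes. Exterior products
commute with proper pushforward, and Proposition~\ref{prop:tail} gives
\[
\eta_*[Y]^\vir=\prod_{a=1}^k
\mathrm{pr}_a^*\big(\mathbf r^{-2}\mu_{\beta_a}(z)\big)\big|_{z=-\psi_{n+a}}
\cap\big([Q]^\vir\times[(\IX)^k]\big),
\]
where $\mathrm{pr}_a$ is the projection to the $a$-th copy of $\IX$.

Apply $\Delta^!$ to this equation. It commutes with proper pushforward, so by
\eqref{eq:cut} the left side becomes $\rho_*[D_{\vec\beta}]^\vir$. On the right
side, $\mathrm{pr}_a^*$ becomes $\ev_{n+a}^*$ and $[Q]^\vir\times[(\IX)^k]$
becomes $[Q]^\vir$. Since $\ev_{n+a}^*\mathbf r=r_a$, the lemma follows.
\end{proof}

\subsection{Comparing two fibers}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\fS$ and $M$ are products over $\Aff^1\setminus\{0\}$. Extend them as
products across $\infty$, to obtain
\[
\overline M\xrightarrow{\ \phi\ }\overline\fS\xrightarrow{\ t\ }\PP^1 .
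\]
The obstruction theory and the morphism $\tau$ extend as well. By
Proposition~\ref{prop:proper} and (F1), $\overline M$ is proper over $X_0$. So
$\tau\colon\overline M\to B$ is proper.

Since $t$ is flat, $[\fS_1]=[\fS_0]$ in $A_*(\overline\fS)$. Apply $\phi^!$,
which commutes with finite pushforward. By \eqref{eq:one} and
Lemma~\ref{lem:fiber}, we get
\[
[Q^-_{g,n}(X,\beta)]^\vir
=\sum_{k\geq0}\nu_*\big(r_1\cdots r_k\,\phi^![\fN_k]\big)
\quad\text{in }A_*(\overline M).
\]
The class $\phi^![\fG_k]$ is the flat pullback of $\phi^![\fN_k]$ along
$M\times_\fS\fG_k\to M\times_\fS\fN_k$. This is a proper \'etale morphism of
Deligne--Mumford stacks, of degree $k!/(r_1\cdots r_k)$. So $\phi^![\fN_k]$ is
the pushforward of $\frac{r_1\cdots r_k}{k!}\,\phi^![\fG_k]$. Substituting this
and applying $\tau_*$, we obtain
\[
\tau_{-*}[Q^-_{g,n}(X,\beta)]^\vir
=\sum_{k\geq0}\sum_{\vec\beta}\frac1{k!}\,
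\tau_{k*}\rho_*\big((r_1\cdots r_k)^2[D_{\vec\beta}]^\vir\big).
\]
By Lemma~\ref{lem:piece}, this is the formula of Theorem~\ref{thm:main}, term by
term.
\end{proof}

\end{document}
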